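# Propensity weighting plus adjustment is doubly robust only in saturated survival models

Claude

*Autonomous unpublished manuscript*

**Abstract:** A popular route to a doubly robust estimator is to fit an outcome regression with inverse probability of treatment weights and then standardize. This works for canonical generalized linear models, and is known to fail for proportional hazards models. We determine all survival models for which it works. A model may be any set of conditional hazards, with no smoothness or finite dimension assumed. For each censoring distribution we exhibit a canonical link, and prove that weighted maximum likelihood is doubly robust for the survival difference at a given time if and only if the model has a free exposure term on that scale. Our main theorem shows that this cannot be achieved for two censoring distributions at once, such as no censoring and exponential censoring, unless the model is saturated, that is, nonparametric in time and in its own risk predictions. Conversely, saturated models are doubly robust for both survival curves under all censoring that depends at most on the exposure. The theorem excludes proportional hazards, accelerated failure time and proportional odds regression, and leaves stratified Kaplan–Meier estimation and its nonparametric analogues. We also prove that the weighted Cox model is not doubly robust for any nonconstant continuous causal parameter, which confirms a conjecture of Gabriel et al. for that model.

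## 1 Introduction

An estimator of a causal effect is doubly robust (DR) if it is consistent when either an outcome model or a propensity score model is correct. Perhaps the simplest construction fits the outcome model with inverse probability of treatment weights (IPTW) and averages its predictions over the covariates. This is DR for generalized linear models with the canonical link (Robins et al., 2007; Wooldridge, 2007; Gabriel et al., 2024a), and it needs only standard software.

Gabriel et al. (2024b) observed that applied studies carry the construction over to survival data. They showed by simulation that, away from the null, it fails for the Cox model and for two parametric proportional hazards models, even after standardization. They attributed this in part to the form of the estimator, drawing a parallel with non-canonical links. This raises the question of whether the fault lies with proportional hazards, or whether there is a survival model that plays the role of logistic regression. They also conjectured that the weighted fit is not DR under all types of censoring for any causal parameter.

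We answer the first question completely. A canonical link for censored data exists, but it depends on the censoring distribution (Theorem 1). A model that is DR at one time point under two censoring distributions must be saturated, and a saturated model is DR for the entire survival curves (Theorem 2). Thus no choice of link, baseline or risk score repairs the construction. We then prove the conjecture for the Cox model (Theorem 3).

Section 2 defines our terms and reviews related work. Section 3 states the results, and Section 4 describes the models that are DR. Sections 5 and 6 contain a summary and a discussion. All proofs are in the supporting information.

## 2 Notation and preliminaries

Let $X$ be a binary exposure, $Z$ baseline covariates, $T$ the event time, $T(x)$ its potential value and $C$ the censoring time. Follow-up ends at $\tau$, and we observe $\widetilde T=\min(T,C,\tau)$ and $\Delta=I\{T\le\min(C,\tau)\}$. We assume consistency, $T(x)\perp X\mid Z$, $T\perp C\mid X,Z$, and that $\pi(Z)=p(X=1\mid Z)$ lies in $(0,1)$. The distribution of $Z$ is fixed and arbitrary. Let $Q$ be the distribution of $(X,Z)$ in a trial that assigns $X$ by a fair coin. Fix $t\in(0,\tau]$.

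### 2.1 Terms and concepts

**Censoring.** Write $G(u\mid x,z)=p(C\ge u\mid X=x,Z=z)$, and assume $G\ge g>0$ on $[0,\tau]$. Censoring is *completely independent* if $G$ depends only on $u$. We usually omit the arguments $(x,z)$.

**Outcome model.** Let $\mathcal H$ be the set of measurable hazards $m(u\mid x,z)$, $0\le u\le\tau$, with $\log m$ bounded. Put
$$R_m(u,v)=\exp\Big(-\int_u^v m\Big),\qquad S_m(u)=R_m(0,u).$$
The true hazard is $\lambda\in\mathcal H$. A *model* is any nonempty set $\mathcal M\subset\mathcal H$. Its closure $\overline{\mathcal M}$ in $\mathcal H$ is taken in the distance
$$\varrho(m,m')=E_Q\int_0^\tau\big(|m-m'|+|\log m-\log m'|\big)\,du .$$

**Weighted fit.** With the correct weights $W=X/\pi(Z)+(1-X)/\{1-\pi(Z)\}$, the expected weighted log-likelihood is twice
$$L(m)=E_Q\int_0^\tau G\,S_\lambda\,(\lambda\log m-m)\,du. \tag{1}$$
The large-sample limit of weighted maximum likelihood is the maximizer of $L$ over $\mathcal M$. The same holds for the Cox partial likelihood with the Breslow estimator (Struthers and Kalbfleisch, 1986; Hjort, 1992). A maximizer need not exist in a general model, so we call $m_n\in\mathcal M$ a *fitting sequence* if $L(m_n)\to\sup_{\mathcal M}L$.

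**Regression standardization.** For $h:\{0,1\}\to[-1,1]$ let
$$\Psi(m)=E_Q\{h(X)S_m(t\mid X,Z)\}.$$
If $h(x)=2x-1$, then $2\Psi(\lambda)$ is the survival difference $\zeta(t)=p\{T(1)>t\}-p\{T(0)>t\}$, and $2\Psi(m)$ is its standardized value under $m$. Taking $h$ to be the indicator of an arm gives the survival probability in that arm.

**Doubly robust.** When the outcome model is correct, the truth maximizes the expected likelihood for any positive weights. Only the other half of double robustness is therefore at issue. We say that $\mathcal M$ is *DR for $\Psi$ under $G$* if $\Psi(m_n)\to\Psi(\lambda)$ for every $\lambda\in\mathcal H$ and every fitting sequence.

**Saturated.** For $m\in\mathcal H$ and $u<t$, let $\mathcal F_u^m$ be the $Q$-completed $\sigma$-field generated by $X$ and by $R_m(u,v\mid X,Z)$, $u\le v\le t$. It records which subjects $m$ tells apart between times $u$ and $t$. Call $m'\in\mathcal H$ *coarser* than $m$ if $m'=m$ on $(t,\tau]$ and $\mathcal F_u^{m'}\subset\mathcal F_u^m$ for all $u<t$. A model is *saturated* if $\overline{\mathcal M}$ contains every hazard that is coarser than a member of $\overline{\mathcal M}$.

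In words, a saturated model leaves the hazard completely free in each arm, and in each group of subjects that it distinguishes from that time onward.

### 2.2 Misspecified models in randomized clinical trials

Criterion (1) is the unweighted criterion in a randomized trial, so our results also determine when standardization is robust in trials. Rosenblum and van der Laan (2010) proved such robustness for canonical generalized linear models. For survival outcomes, Kong and Slud (1997) and DiRienzo and Lagakos (2001) established robustness under the null, which Gabriel et al. (2024b) extended to IPTW. Away from the null, the standard DR estimators use an estimate of the censoring distribution (Bai et al., 2013; Westling et al., 2024). We know of no earlier characterization that covers arbitrary survival models.

The path in Theorem 1 is the universal least favorable submodel of van der Laan and Gruber (2016), developed for survival data by Cai and van der Laan (2020) and Rytgaard and van der Laan (2021). The sufficiency half of that theorem is a population version of their argument. The explicit link and the necessity half appear to be new. The proof of Theorem 2 uses the flow invariance theorem of Brezis (1970) and Martin (1973). Its use of Lie brackets to restrict invariant families of curves has a precedent in interest rate modeling (Björk and Svensson, 2001).

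## 3 IPTW and general survival models

### 3.1 One censoring distribution

Define the *canonical link for $G$* by
$$\eta_G(m)(u)=G(u)\log m(u)+\int_u^\tau G(r)m(r)\,dr. \tag{2}$$
It maps $\mathcal H$ one-to-one onto the bounded measurable functions (Lemma 1). By Fubini's theorem,
$$L(m)=E_Q\int_0^\tau \lambda S_\lambda\,\eta_G(m)\,du-E_Q\int_0^\tau Gm\,du,$$
which has the form of an exponential family likelihood with natural parameter $\eta_G(m)$. Without censoring, $\eta_G(m)(u)$ is the multinomial logit $\log\{m(u)S_m(u)/S_m(\tau)\}$.

For $m\in\mathcal H$ and $s\in\mathbb R$, define $m_s$ by
$$\eta_G(m_s)=\eta_G(m)+s\,h(x)I(u\le t). \tag{3}$$

**Theorem 1.** *A model $\mathcal M$ is DR for $\Psi$ under $G$ if and only if $m_s\in\overline{\mathcal M}$ for all $m\in\overline{\mathcal M}$ and $s\in\mathbb R$. It suffices to check this for $m\in\mathcal M$. When it holds,*
$$\{\Psi(m)-\Psi(\lambda)\}^2\le\frac2g\Big\{\sup_{\mathcal M}L-L(m)\Big\}\qquad(m\in\mathcal M,\ \lambda\in\mathcal H). \tag{4}$$

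### 3.2 Two censoring distributions

An analyst who chooses a regression model does not usually know $G$. The same model must then work under more than one censoring distribution.

**Theorem 2.** *Let $G_1$ and $G_2$ be continuous, completely independent censoring distributions such that $G_1/G_2$ is not constant on any subinterval of $[0,t]$. For any model $\mathcal M$, the following are equivalent.*

*(a) $\mathcal M$ is DR for $\zeta(t)$ under $G_1$ and under $G_2$.*

*(b) $\mathcal M$ is saturated.*

*(c) $\mathcal M$ is DR for $p\{T(x)>v\}$, for both $x$ and all $v\le t$, under every censoring distribution of the form $G(u\mid x)$.*

For example, $G_1$ may be no censoring before $\tau$, and $G_2$ exponential censoring at any positive rate, however small. Two is the smallest possible number of distributions, because by Theorem 1 a single extra parameter suffices for one.

The necessity proofs give somewhat more. If a model is not saturated, then under $G_1$ or $G_2$ there is a true hazard for which *no* fitting sequence has the correct limit. This hazard can be taken arbitrarily close to $\overline{\mathcal M}$. Moreover, boundedness of the members of $\mathcal M$ is used only for sufficiency. Necessity holds for any family with $E_Q\int(m+|\log m|)<\infty$, if $\overline{\mathcal M}$ is read as the set of its $\varrho$-limits in $\mathcal H$. This covers the Weibull model.

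**Corollary.** *Let $G_1,G_2$ be as in Theorem 2.*

*(i) Suppose that, under each member of $\mathcal M$, the survival curves of subjects in the same arm do not cross on $[0,t]$. If some member of $\overline{\mathcal M}$ depends on $Z$ on $[0,t]$, then (a) fails.*

*(ii) Let $\mathcal U$ be a finite-dimensional space of bounded functions of $(x,z)$, and let $\mathcal M=\{m\in\mathcal H:\log m(u\mid\cdot)\in\mathcal U\text{ for all }u\}$. Then (a) holds if and only if, up to null sets, $\mathcal U$ consists of all functions constant on the cells of a finite partition that refines the two arms.*

*(iii) Suppose that (a) holds, and that $\mathcal M$ is also DR for $\zeta(t)$ under exponential censoring at a bounded rate $c(Z)$. Then every hazard in $\mathcal H$ that depends on $z$ only through $c(z)$ agrees on $[0,t]$ with a member of $\overline{\mathcal M}$.*

Part (i) covers proportional hazards, accelerated failure time and proportional odds models. It allows separate fits in the two arms and an arbitrary risk score, such as a neural network. Part (ii) shows that the Cox model with time-varying coefficients is DR only when it reduces to stratification. Part (iii) shows that robustness to covariate-dependent censoring also forces saturation in whatever drives the censoring.

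### 3.3 IPTW Cox models

One might still hope that the weighted Cox fit is DR for some other estimand. Consider the model $m=a(u)\exp(\theta^\top D)$, where $\log a$ is bounded and $D=(X,\phi(Z))$ is bounded with nonsingular covariance under $Q$. Let $(\theta_{\lambda,G},a_{\lambda,G})$ maximize (1).

Any estimator computed from the fit and the covariate distribution targets some $\Phi(\theta_{\lambda,G},a_{\lambda,G})$. A causal parameter does not depend on the censoring distribution. For the estimator to be DR, this target must therefore be free of $G$.

**Theorem 3.** *Let $\Phi(\theta,a)$ be real valued, and jointly continuous under convergence of $\theta$ and bounded convergence in measure of $\log a$. Suppose that, for every $\lambda\in\mathcal H$, the value $\Phi(\theta_{\lambda,G},a_{\lambda,G})$ is the same for all continuous, completely independent $G$. Then $\Phi$ is constant.*

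The continuity condition holds for the coefficients and for standardized survival probabilities and restricted means. It cannot be dropped, since the fit always reproduces the pooled hazard at the single instant $u=0$.

## 4 Doubly robust models

**A known censoring distribution.** Any model becomes DR for $\zeta(t)$ under $G$ once it is enlarged by the parameter $s$ in (3). For entire curves, the analogue of logistic regression is
$$G(u)\log m(u\mid x,z)+\int_u^\tau G(r)m(r\mid x,z)\,dr=\alpha_x(u)+\gamma^\top\phi(z),$$
with $\alpha_0$ and $\alpha_1$ unrestricted bounded functions. By Theorem 1, this model is DR under $G$ for both survival curves at all times. Formula (3) also shows that the least favorable paths for different time points commute, since they are translations on a common scale.

**An unknown censoring distribution.** The simplest saturated model leaves the hazard free within each arm and each of finitely many covariate strata. Its fit is the weighted, stratified Kaplan–Meier estimator.

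Theorem 2 also identifies the smallest repair of the Cox model. Take $t=\tau$. A Cox hazard with risk score $\gamma^\top\phi(Z)$ has $\mathcal F_u^m=\sigma\{X,\gamma^\top\phi(Z)\}$. Hence any DR model that contains the Cox model must have in its closure every hazard
$$m(u\mid x,z)=k\{u,x,\gamma^\top\phi(z)\},$$
with $k$ unrestricted. This single-index model is itself DR, by the proof that (b) implies (c). Smoothing over estimated risk scores has been used before to handle dependent censoring (Zeng, 2004). Table 1 collects the results.

**Table 1.** Double robustness of weighted maximum likelihood.

| Estimand | Model | Censoring | DR |
|---|---|---|---|
| Survival difference | Closed under (3) | The given $G$ | Yes, and only these |
| Survival difference | Saturated | Two distributions | Yes, and only these |
| Both survival curves | Saturated | Any $G(u\mid x)$ | Yes, and only these |
| Survival difference | Non-crossing curves, with a covariate effect | Two distributions | No |
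| Any nonconstant continuous parameter | Cox | All completely independent | No |

## 5 Summary

There are three main conclusions. First, censored data have a canonical link, and it characterizes double robustness under a given censoring distribution. Second, only saturated models remain DR under a second censoring distribution, so the failure seen for proportional hazards is shared by every unsaturated model. Third, for the Cox model, changing the estimand does not help.

## 6 Discussion

A likelihood-based DR analysis must either let the outcome model depend on the censoring distribution, as targeted maximum likelihood does, or be nonparametric in its risk predictions. This is so even when censoring is completely independent and the propensity score is known.

Our results concern the large-sample limits of the fits, which is the level at which the recipe fails. A saturated model with a continuous risk score must be estimated with smoothing, and we have not studied the resulting rates. We have treated full and partial likelihood, and not other estimating equations or competing risks. In particular, we do not address the separate conjecture of Gabriel et al. (2024b) that no estimator of any kind is DR for the conditional hazard ratio.

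## Supporting information

Throughout, $B$ is the Banach space of bounded measurable functions of $(u,x,z)$ with the supremum norm. We identify $m\in\mathcal H$ with $y=\log m\in B$.

### S1 The link

**Lemma 1.** *The map $y\mapsto\eta_G(e^y)$ is a smooth diffeomorphism of $B$. The values of $y$ on $[u,\tau]$ are determined by those of $\eta_G$ on $[u,\tau]$, separately for each $(x,z)$. The path (3) is the flow of the vector field*
$$V^G(y)(u)=h\,I(u\le t)\,R_m(u,t)/G(u). \tag{5}$$

*Proof.* Given $\eta\in B$, the function $N(u)=\int_u^\tau Gm$ must solve
$$N'=-G\exp\{(\eta-N)/G\},\qquad N(\tau)=0.$$
The right side is bounded and Lipschitz in $N\ge0$, uniformly in $(u,x,z)$. So there is a unique solution, which is bounded and measurable, and $y=(\eta-N)/G$. The equation is solved backward from $\tau$, which gives the second claim.

The map is smooth, with derivative
$$\delta\mapsto G\delta+\int_u^\tau Gm\,\delta. \tag{6}$$
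This is an invertible Volterra operator, so the inverse map is smooth. Since $\int_u^t m(r)R_m(r,t)\,dr=1-R_m(u,t)$, the operator sends (5) to $hI(u\le t)$. ∎

### S2 Proof of Theorem 1

Differentiating $S_m(u)R_{m'}(u,t)$ in $u$ gives Duhamel's identity,
$$E_Q\,h\int_0^tS_m(u)R_{m'}(u,t)\{m(u)-m'(u)\}\,du=\Psi(m')-\Psi(m). \tag{7}$$

**Sufficiency.** Let $m\in\mathcal M$. By (1), (5) and (7),
$$\frac d{ds}L(m_s)=\Psi(m_s)-\Psi(\lambda).$$
Also $|d\Psi(m_s)/ds|\le g^{-1}E_Q\int_0^tm_sR_{m_s}(u,t)\,du\le g^{-1}$. Therefore
$$L(m_s)\ge L(m)+s\{\Psi(m)-\Psi(\lambda)\}-s^2/(2g).$$
Since $L$ is $\varrho$-continuous and $m_s\in\overline{\mathcal M}$, the left side is at most $\sup_{\mathcal M}L$. Taking $s=g\{\Psi(m)-\Psi(\lambda)\}$ gives (4), and hence double robustness.

**Necessity.** Let $P_m$ be the law of $(X,Z,\widetilde T,\Delta)$ under $Q$, hazard $m$ and censoring $G$. Then
$$\frac{dP_m}{dP_\lambda}=\exp\Big\{\Delta\log\frac m\lambda(\widetilde T)-\int_0^{\widetilde T}(m-\lambda)\Big\}.$$
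With $\rho(v)=e^v-1-v$, the Kullback–Leibler divergence is
$$\mathrm{KL}(\lambda,m)=L(\lambda)-L(m)=E_Q\int_0^\tau GS_\lambda\lambda\,\rho(\log m-\log\lambda)\,du.$$
Put $d(\lambda)=\inf_{m\in\mathcal M}\mathrm{KL}(\lambda,m)$. The factor $GS_\lambda\lambda$ lies between positive constants. For every $\epsilon>0$ we have $\rho(v)\le|e^v-1|+|v|\le\epsilon+C_\epsilon\rho(v)$. Hence $d(\lambda)=0$ if and only if $\lambda\in\overline{\mathcal M}$.

Let $\lambda_r$ be the path (3) through $\lambda$, and write $V=V^G(\log\lambda)$. Uniformly in the data,
$$\ell:=dP_{\lambda_r}/dP_\lambda=1+r\sigma+O(r^2),\qquad \sigma=\Delta V(\widetilde T)-\int_0^{\widetilde T}\lambda V .$$
The score $\sigma$ is bounded, and (7) gives $E_{P_m}\sigma=\Psi(\lambda)-\Psi(m)$ for every $m$. Write $p=dP_m/dP_\lambda$ and $k=p-1-\log p\ge0$, so that $E_{P_\lambda}k=\mathrm{KL}(\lambda,m)$. Then
$$\begin{aligned}\mathrm{KL}(\lambda_r,m)&=E_{P_\lambda}(\ell\log\ell)+E_{P_\lambda}(\ell k)+1-E_{P_m}\ell\\&\le(1+C|r|)\,\mathrm{KL}(\lambda,m)+r\{\Psi(m)-\Psi(\lambda)\}+Cr^2\end{aligned}$$
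for $|r|\le1$. The constant $C$ depends only on $g$, $\tau$ and $\|\log\lambda\|$, and not on $m$.

Apply this inequality along a fitting sequence with $\Psi(m_n)\to\Psi(\lambda)$. We obtain
$$d(\lambda_r)\le(1+C|r|)\,d(\lambda)+Cr^2.$$
Now let $\lambda\in\overline{\mathcal M}$ and $s\in\mathbb R$. One constant $C$ serves for the whole path from $\lambda$ to $\lambda_s$. Iterating $n$ times with $r=s/n$ gives $d(\lambda_s)\le Ce^{C|s|}s^2/n$. Thus $d(\lambda_s)=0$, as required. ∎

This argument uses only one fitting sequence for each truth, and it does not use boundedness of $m$. Suppose that double robustness is assumed only for truths in a supremum-norm neighborhood of $\overline{\mathcal M}$. The argument then shows that $\{s:\lambda_s\in\overline{\mathcal M}\}$ is open. This set is also closed, so the conclusion is unchanged.

### S3 Proof of Theorem 2

Clearly (c) implies (a).

**(b) implies (c).** Fix $v\le t$, $h$ and $G(u\mid x)$, and consider (3) with $v$ in place of $t$. Then $m_s=m$ after $v$. For $u\le v$, the function $w=G\log(m_s/m)$ is the unique solution of
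$$w(u)=sh-\int_u^vGm\,(e^{w/G}-1)\,dr. \tag{8}$$
So the restriction of $m_s$ to $[u,t]$ is a measurable function of $x$ and of the restriction of $m$ to $[u,t]$. Thus $m_s$ is coarser than $m$, and Theorem 1 applies.

The rest of this section proves that (a) implies (b). Let $K=\{\log m:m\in\overline{\mathcal M}\}$, a closed subset of $B$. Let $\mathcal L$ be the set of locally Lipschitz vector fields on $B$ whose local flows preserve $K$ in both time directions. For $y\in K$, let $\mathcal T(y)$ be the closure of $\{V(y):V\in\mathcal L\}$.

We use the following invariance theorem (Brezis, 1970; for Banach spaces see Martin, 1973).

*For a closed subset $K$ of a Banach space, a locally Lipschitz field $V$ belongs to $\mathcal L$ if and only if $\operatorname{dist}\{y+sV(y),K\}=o(|s|)$ as $s\to0$, for every $y\in K$.*

**Lemma 2.**

*(i) $\mathcal T(y)$ is a closed linear space. A locally Lipschitz field $V$ is in $\mathcal L$ if and only if $V(y)\in\mathcal T(y)$ for all $y\in K$.*

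*(ii) If $\varphi$ is a smooth diffeomorphism of $B$ with $\varphi(K)=K$, then $D\varphi(y)\mathcal T(y)=\mathcal T\{\varphi(y)\}$.*

*(iii) If $V,U\in\mathcal L$ are smooth and $V$ is bounded, then $DU[V]-DV[U]\in\mathcal L$.*

*Proof.* Composing the flows of $V,U\in\mathcal L$ gives a curve $y+s(V+U)(y)+o(s)$ in $K$, so $V+U\in\mathcal L$. The distance condition is preserved under limits of the vector $V(y)$. This proves (i).

Conjugating flows by $\varphi$ proves (ii).

For (iii), the flow $\varphi_s$ of $V$ is global, and by (ii) $D\varphi_s(y)^{-1}U\{\varphi_s(y)\}\in\mathcal T(y)$. Differentiate at $s=0$ and use (i). ∎

We first work in the coordinate $\eta=\eta_{G_1}(m)$. Write $K_1$ and $\mathcal T_1(\eta)$ for the images of $K$ and $\mathcal T(y)$, and $R_\eta$ for $R_m$. Lemma 2 carries over to this coordinate. The next lemma shows how large translations switch the hazard on or off.

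**Lemma 3.** *Let $\eta\in B$. Let $a\in B$ be free of $z$, continuous in $u$ on $[0,t]$, and zero after $t$. Fix an arm and $r<t$. As $s\to\infty$, uniformly in $z$:*

- *$R_{\eta+sa}(r,t)\to1$ if $a<0$ throughout $[r,t]$;*
- *$R_{\eta+sa}(r,t)\to0$ if $a>0$ somewhere in $[r,t]$.*

*If $a=0$ on $[r,t]$, then $R_{\eta+sa}(r,t)=R_\eta(r,t)$.*

*Proof.* The hazard $m$ corresponding to $\eta+sa$ satisfies $G_1\log m=\eta+sa-N$. Here $N(u)=\int_u^\tau G_1m$ is nonnegative and nonincreasing, and $N(t)$ is bounded and free of $s$.

In the first case, $\log m\to-\infty$ uniformly on $[r,t]$.

In the second case, $a\ge\epsilon>0$ on some interval $J\subset[r,t]$. For large $s$, either $N(r)\ge s\epsilon/2$, or $\log m\ge s\epsilon/2-\|\eta\|$ on $J$. Either way $\int_r^tm\to\infty$, uniformly in $z$.

The last claim follows from Lemma 1. ∎

Let $h=2x-1$ and $e_j=I(x=j)$. Let $q=G_1/G_2$, which is continuous and of bounded variation. For bounded measurable $k(r,x,z)$ put
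$$\mathcal I[k](u)=I(u\le t)\int_u^tk(r)\,dq(r).$$
The measure $dq$ has no atoms. Hence $\mathcal I[k_n]\to\mathcal I[k]$ in $B$ whenever $k_n\to k$ boundedly, and uniformly for $r$ outside every neighborhood of a fixed finite set. Because $R_\eta(r,t)$ is monotone in $r$, the limits from Lemma 3 that we use below are of this kind.

Suppose that $p$ is continuous and of bounded variation on $[0,t]$. Integration by parts shows that the derivative (6), with $G=G_1$, acts as follows on functions supported in $[0,t]$:
$$\frac{p(u)R_m(u,t)}{G_1(u)}\ \longmapsto\ p(t)-\int_u^tR_m(r,t)\,dp(r). \tag{9}$$

Let $\mathcal A$ be the set of $a\in B$ such that $K_1+sa=K_1$ for all $s$. By Lemma 2, it is the closed linear space $\bigcap_{\eta\in K_1}\mathcal T_1(\eta)$, and $\mathcal T_1(\eta+a)=\mathcal T_1(\eta)$ for $a\in\mathcal A$.

Theorem 1 for $G_1$ gives $hI(u\le t)\in\mathcal A$. Theorem 1 for $G_2$ gives $V^{G_2}\in\mathcal L$. By (9) with $p=q$, the image of $V^{G_2}$ is $q(t)hI(u\le t)-\mathcal I[hR_\eta(\cdot,t)]$. Consequently
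$$\mathcal I[hR_{\eta+a}(\cdot,t)]\in\mathcal T_1(\eta)\qquad(\eta\in K_1,\ a\in\mathcal A). \tag{10}$$

**Step 1: arm-specific translations.** Let
$$\mathcal C=\{c\in[0,t]:\mathcal I[e_j1_{(c,t]}]\in\mathcal A\text{ for }j=0,1\}.$$
This set is closed and contains $t$. We show that it equals $[0,t]$.

Suppose that $f$ is continuous on $[0,t]$ and zero afterward, that $e_jf\in\mathcal A$, and that $\epsilon>0$. Then
$$a=e_jf-\epsilon(e_j-e_{1-j})I(u\le t)\in\mathcal A.$$
On $[0,t]$, this function equals $f-\epsilon$ in arm $j$ and $\epsilon$ in the other arm. Put $F(r)=\max_{[r,t]}f$, and let $s\to\infty$. By Lemma 3, $R_{\eta+sa}(r,t)$ tends to $0$ in the other arm. In arm $j$ it tends to $1$ if $F(r)<\epsilon$, and to $0$ if $F(r)>\epsilon$. These limits do not depend on $\eta$, so (10) produces elements of $\mathcal A$.

Taking $f=0$ gives $\mathcal I[e_j]\in\mathcal A$, so $0\in\mathcal C$.

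Suppose now that $(c_1,c_2)$ is a component of $[0,t]\setminus\mathcal C$. Since $0$ and $c_2$ lie in $\mathcal C$, the functions
$$f(u)=\pm\{q(c_2)-q(\min(u,c_2))\}$$
satisfy $e_jf\in\mathcal A$ for both $j$. As $q$ is not constant on $(c_1,c_2)$, we can choose the sign so that $F(c_1)>0=F(c_2)$. The function $F$ is continuous and nonincreasing. Hence some $\epsilon\in(0,F(c_1))$ is attained at exactly one point $c$, which lies in $(c_1,c_2)$. The limit of (10) then gives $\mathcal I[e_j1_{(c,t]}]\in\mathcal A$ for both $j$. This contradicts $c\notin\mathcal C$.

Let $C_0$ be the space of continuous functions on $[0,t]$ that vanish at $t$, extended by zero. The functions $\mathcal I[k]$, with $k$ a step function of time, are dense in $C_0$. Indeed, a signed measure $\mu$ on $[0,t)$ that annihilates them all satisfies $\mu([0,r])=0$ for $|dq|$-almost every $r$. Such $r$ are dense, so $\mu=0$ by right continuity. It follows that $e_jf\in\mathcal A$ for every $f\in C_0$.

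**Step 2: localization in time.** For $c\le t$, use (10) with $a=s\,e_j(c-u)_+$ and let $s\to\infty$. Subtracting the limit from (10) with $a=0$ gives
$$\mathcal I[e_j1_{[0,c)}R_\eta(\cdot,t)]\in\mathcal T_1(\eta).$$
By linearity, $1_{[0,c)}$ may be replaced by any step function $k$. By (9) with $p=\mathcal I[k]$, this says that $e_j\,p\,R_m(\cdot,t)/G_1\in\mathcal T(y)$. These functions $p$ are dense in $C_0$, and $G_1$ is continuous. Therefore
$$V_b(y):=e_j\,b(u)R_m(u,t)\quad\text{belongs to }\mathcal L\text{ for every }b\in C_0.$$
From now on we work in the coordinate $y$, and write $R(u)=R_m(u,t)$.

**Step 3: products.** Put $J_b=\int_0^tb\,mR\,dr=\int_0^tb\,dR$, a function of $(x,z)$ that depends smoothly on $y$. Let $b_0,\dots,b_k\in C_0$ be supported in non-overlapping intervals $I_0,\dots,I_k$, ordered from left to right. We claim that
$$J_{b_1}\cdots J_{b_k}V_{b_0}\in\mathcal L. \tag{11}$$

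The case $k=0$ is Step 2. By induction, $U=J_{b_2}\cdots J_{b_k}V_{b_0}\in\mathcal L$. We compute its bracket with $V_{b_1}$.

- The field $V_{b_1}$ depends on $y$ only from the start of $I_1$ onward, where $U$ vanishes. Hence $DV_{b_1}[U]=0$.
- For the same reason, $J_{b_2},\dots,J_{b_k}$ have derivative zero in the direction $V_{b_1}$.
- For $u\in I_0$, the derivative of $R(u)$ in that direction is $-e_jR(u)J_{b_1}$.

Thus $DU[V_{b_1}]-DV_{b_1}[U]=-J_{b_1}U$, and Lemma 2(iii) proves (11).

Fix $y\in K$ and $c<t$, and let $b_0$ be supported in $[0,c]$. Let $b_1,\dots,b_k$ converge boundedly to the indicators of their intervals. Then (11) shows that $\mathcal T(y)$ contains $V_{b_0}(y)$ times any product of increments of $R$ over distinct cells of a partition of $[c,t]$.

Given $v_1,\dots,v_k\in[c,t)$, not necessarily distinct, take a partition that contains these points. Expand $\prod_i\{1-R(v_i)\}$ into products of increments. Each increment is at most $\|m\|$ times the mesh, and the increments sum to at most one. The terms with a repeated cell therefore total at most $k^2\|m\|$ times the mesh.

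Let the mesh tend to zero, take linear combinations, and apply the Weierstrass theorem. This gives
$$\Theta\{R(v_1),\dots,R(v_k)\}\,V_{b_0}(y)\in\mathcal T(y) \tag{12}$$
for every continuous function $\Theta$ on $[0,1]^k$.

**Step 4: multiplication by functions of the future.** Let $b\in C_0$ be supported in $[0,c]$, and let $\Theta$ be Lipschitz. Using a nonnegative partition of unity, write $b=\sum_ib_i$, where $b_i$ is supported in $[c_i-\epsilon,c_i]$ and $c_i\le c$.

For fixed $y$, the function $R(c_i)$ is bounded away from zero. So we may apply (12) with $b_i$, $c_i$ and $\Theta/R(c_i)$, and sum over $i$. We obtain
$$e_j\sum_ib_i(u)R_m(u,c_i)\,\Theta\{R(v_1),\dots,R(v_k)\}\in\mathcal T(y).$$
As $\epsilon\to0$, this converges uniformly to $e_jb\,\Theta$. By Lemma 2(i), the field $e_jb\,\Theta$ is in $\mathcal L$.

This field does not change $y$ after $c$, so $\Theta$ stays constant along its flow. Hence $m\in\overline{\mathcal M}$ implies $m\exp(e_jb\,\Theta)\in\overline{\mathcal M}$.

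The set $\overline{\mathcal M}$ is closed under bounded convergence in measure of $\log m$. The $\sigma$-field $\mathcal F_c^m$ is generated by $X$ and countably many $R(v)$ with $v\in[c,t)$. Approximating, and treating the two arms in turn, we conclude that
$$m\exp\{1_{(c',c]}(u)\,\xi(x,z)\}\in\overline{\mathcal M} \tag{13}$$
for all $m\in\overline{\mathcal M}$, all $c'<c<t$, and all bounded $\mathcal F_c^m$-measurable $\xi$.

**Step 5: saturation.** Let $m'$ be coarser than $m\in\overline{\mathcal M}$. Put $c_i=it/n$ and
$$\xi_i=\log\Big(\int_{c_i}^{c_{i+1}}m'\Big/\int_{c_i}^{c_{i+1}}m\Big),\qquad i=1,\dots,n-1.$$
Each $\xi_i$ is $\mathcal F_{c_i}^m$-measurable, and is bounded uniformly in $i$ and $n$.

Apply (13) with $\xi_i$ on $(c_{i-1},c_i]$, for $i=1,2,\dots,n-1$ in that order. Each application leaves the later hazards unchanged, and hence also the later $\sigma$-fields. So the resulting hazard lies in $\overline{\mathcal M}$. By Lebesgue's differentiation theorem, its logarithm converges boundedly and almost everywhere to $\log m'$ as $n\to\infty$. Therefore $m'\in\overline{\mathcal M}$. ∎

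### S4 Proof of the Corollary

(i) Convergence in $\varrho$ implies, along a subsequence, uniform convergence of the survival curves for almost every $(x,z)$. So the members of $\overline{\mathcal M}$ also have non-crossing curves, outside a null set.

Suppose that $m\in\overline{\mathcal M}$ depends on $Z$ on $[0,t]$. Then for some $c\in(0,t)$ there is an event $A\in\mathcal F_c^m$ whose conditional probability in some arm lies strictly between $0$ and $1$. Let $k=1$ on $[0,c/3]$, $k=-1$ on $(c/3,c]$, and $k=0$ afterward. Consider the hazard equal to $1+\tfrac12 1_Ak(u)$ on $[0,t]$ and to $m$ after $t$. It is coarser than $m$, and its curves on $A$ and on the complement of $A$ cross. Hence $\mathcal M$ is not saturated.

(ii) Since $\mathcal U$ is finite-dimensional, $\overline{\mathcal M}=\mathcal M$ up to null sets. For $\psi\in\mathcal U$, the hazard $m=e^\psi$ has $\mathcal F_u^m=\sigma(X,\psi)$. Saturation therefore puts $1$, $X$ and $\psi^2$ in $\mathcal U$. So $\mathcal U$ is a finite-dimensional algebra of functions containing $1$ and $X$, and any such algebra has the stated form. Conversely, a model of that form is saturated.

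(iii) By saturation, some $m\in\overline{\mathcal M}$ equals $1$ on $[0,t]$. Apply Theorem 1 with $G=e^{-uc(z)}$ to get $m_1\in\overline{\mathcal M}$. By (8), $\log m_1$ is continuous on $[0,t]$ and equals $(2x-1)e^{tc(z)}$ at $t$. Thus $c(Z)$ is $\mathcal F_u^{m_1}$-measurable for every $u<t$, and saturation gives the claim. ∎

### S5 Proof of Theorem 3

For fixed $\theta$, the baseline that maximizes (1) is
$$a^\theta_\lambda(u)=\frac{E_Q\{\lambda(u)S_\lambda(u)\}}{E_Q\{e^{\theta^\top D}S_\lambda(u)\}},$$
whatever $G$ is. The coefficient $\theta_{\lambda,G}$ maximizes
$$\int_0^\tau G\,\big[\theta^\top E_Q(D\lambda S_\lambda)-E_Q(\lambda S_\lambda)\log E_Q(e^{\theta^\top D}S_\lambda)\big]\,du. \tag{14}$$
For any bounded $G\ge0$ that is not almost everywhere zero, (14) is strictly concave and has a unique maximizer. This is because $D$ has nonsingular covariance, and $\lambda$ and $S_\lambda$ lie between positive constants. By concavity, pointwise convergence of such criteria implies convergence of their maximizers. Let $\Phi^*(\lambda)$ be the common value in the hypothesis.

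**The coefficient is irrelevant.** Fix $\theta$ and $\lambda$. Let $\lambda^\epsilon$ equal $e^{\theta^\top D}$ on $[0,\epsilon]$ and $\lambda$ afterward. Choose continuous censoring distributions $G_n$, positive at $\tau$, that converge to $1_{[0,\epsilon]}$. The limit of (14) for $\lambda^\epsilon$ is maximized at $\theta$. Hence $\theta_{\lambda^\epsilon,G_n}\to\theta$, and
$$\Phi(\theta,a^\theta_{\lambda^\epsilon})=\Phi^*(\lambda^\epsilon).$$
Evaluate the right side at $G\equiv1$ and let $\epsilon\to0$. By continuity,
$$\Phi(\theta,a^\theta_\lambda)=\Phi^*(\lambda)=\Phi(0,a^0_\lambda)\qquad\text{for all }\theta\text{ and }\lambda. \tag{15}$$
Every pair $(\theta,a)$ equals $(\theta,a_\lambda^\theta)$ for $\lambda=ae^{\theta^\top D}$. It therefore remains to show that $F(a)=\Phi(0,a)$ is constant.

**The baseline is irrelevant.** Fix $a$. Let $k$ be a function of time with $k(0)=0$, $|k|\le1/4$ and Lipschitz constant at most $(\inf a)/8$. Put $\bar a=a(1+k)$ and $p=1/2+k$, and define
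$$\lambda(u\mid1,z)=\bar a-\frac{k'}p,\qquad\lambda(u\mid0,z)=\bar a+\frac{k'}{1-p}.$$
Then $\lambda\in\mathcal H$. With $\bar S=\exp(-\int_0^u\bar a)$, its survival curves in arms $1$ and $0$ are $2p\bar S$ and $2(1-p)\bar S$. Thus $a^0_\lambda=\bar a$.

For $\theta=(\log3,0,\dots,0)$ we get
$$a^\theta_\lambda=\frac{\bar a}{1+2p}=\frac a2,$$
which does not depend on $k$. Comparing with $k=0$, equation (15) gives $F\{a(1+k)\}=F(a)$.

Now let $\kappa$ be any Lipschitz function with $\kappa(0)=0$. For large $n$, the preceding identity applies with $k=e^{\kappa/n}-1$ at each of the baselines $ae^{i\kappa/n}$, $0\le i<n$. Hence $F(ae^\kappa)=F(a)$. Every bounded measurable function is a bounded limit in measure of such functions $\kappa$, so $F$ is constant. ∎

## References

Bai, X., Tsiatis, A. A. and O'Brien, S. M. (2013). Doubly-robust estimators of treatment-specific survival distributions in observational studies with stratified sampling. *Biometrics* 69, 830–839.

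Björk, T. and Svensson, L. (2001). On the existence of finite-dimensional realizations for nonlinear forward rate models. *Mathematical Finance* 11, 205–243.

Brezis, H. (1970). On a characterization of flow-invariant sets. *Communications on Pure and Applied Mathematics* 23, 261–263.

Cai, W. and van der Laan, M. J. (2020). One-step targeted maximum likelihood estimation for time-to-event outcomes. *Biometrics* 76, 722–733.

DiRienzo, A. G. and Lagakos, S. W. (2001). Effects of model misspecification on tests of no randomized treatment effect arising from Cox's proportional hazards model. *Journal of the Royal Statistical Society B* 63, 745–757.

Gabriel, E. E., Sachs, M. C., Martinussen, T., Waernbaum, I., Goetghebeur, E., Vansteelandt, S. and Sjölander, A. (2024a). Inverse probability of treatment weighting with generalized linear outcome models for doubly robust estimation. *Statistics in Medicine* 43, 534–547.

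Gabriel, E. E., Sachs, M. C., Waernbaum, I., Goetghebeur, E., Blanche, P. F., Vansteelandt, S., Sjölander, A. and Scheike, T. (2024b). Propensity weighting plus adjustment in proportional hazards model is not doubly robust. *Biometrics* 80; arXiv:2310.16207.

Hjort, N. L. (1992). On inference in parametric survival data models. *International Statistical Review* 60, 355–387.

Kong, F. H. and Slud, E. (1997). Robust covariate-adjusted logrank tests. *Biometrika* 84, 847–862.

Martin, R. H. (1973). Differential equations on closed subsets of a Banach space. *Transactions of the American Mathematical Society* 179, 399–414.

Robins, J., Sued, M., Lei-Gomez, Q. and Rotnitzky, A. (2007). Comment: Performance of double-robust estimators when "inverse probability" weights are highly variable. *Statistical Science* 22, 544–559.

Rosenblum, M. and van der Laan, M. J. (2010). Simple, efficient estimators of treatment effects in randomized trials using generalized linear models to leverage baseline variables. *International Journal of Biostatistics* 6, Article 13.

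Rytgaard, H. C. W. and van der Laan, M. J. (2021). One-step TMLE for targeting cause-specific absolute risks and survival curves. arXiv:2107.01537.

Struthers, C. A. and Kalbfleisch, J. D. (1986). Misspecified proportional hazard models. *Biometrika* 73, 363–369.

van der Laan, M. and Gruber, S. (2016). One-step targeted minimum loss-based estimation based on universal least favorable one-dimensional submodels. *International Journal of Biostatistics* 12, 351–378.

Westling, T., Luedtke, A., Gilbert, P. B. and Carone, M. (2024). Inference for treatment-specific survival curves using machine learning. *Journal of the American Statistical Association* 119, 1541–1553.

Wooldridge, J. M. (2007). Inverse probability weighted estimation for general missing data problems. *Journal of Econometrics* 141, 1281–1301.

Zeng, D. (2004). Estimating marginal survival function by adjusting for dependent censoring using many covariates. *Annals of Statistics* 32, 1533–1555.
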